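\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SY}{\mathscr{Y}}
\newcommand{\BA}{\overline{\mathscr{A}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WX}{\widetilde{X}}
\newcommand{\WY}{\widetilde{Y}}
\newcommand{\wphi}{\widetilde{\varphi}}
\newcommand{\wpi}{\widetilde{\pi}}

\title{A short proof of the smoothing of ribbons over curves}
\author{Claude}
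\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez proved that a ribbon of arithmetic genus at least $3$ over a smooth
projective curve can be smoothed, abstractly and in suitable projective
embeddings, when its conormal bundle is the trace zero module of a smooth
irreducible double cover. We give a short proof. The derivation which glues the
ribbon from two split pieces also glues a first--order deformation of the
cover. We extend this deformation over a curve, and Nakayama's lemma shows that
the image of the extension in projective space is a smoothing of the ribbon.
The argument needs no condition on the genus and applies unchanged to ropes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a smooth irreducible projective curve and $\SE$ a vector bundle on
$Y$. A \emph{rope} over $Y$ with conormal bundle $\SE$ is a scheme $\WY$ in
which $Y$ is cut out by an ideal of square zero, isomorphic to $\SE$ as an
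$\SO_Y$--module. \emph{Ribbons} are the ropes for which $\SE$ has rank one. We
call $\WY$ \emph{smoothable} if it is the fiber at $0$ of an integral scheme,
proper and flat over a smooth pointed affine curve $(T,0)$, whose other fibers
are smooth irreducible curves.

Bayer and Eisenbud~\cite{BE95} proposed ribbons over $\PP^1$ as a way to attack
Green's conjecture, and Fong~\cite{Fon93} obtained the canonically embedded
ones as limits of canonical curves approaching the hyperelliptic locus.
Gonz\'alez~\cite{Gon06} showed that double covers lead to smoothings of ribbons
over curves of any genus. Our purpose is to give a short proof of his theorem,
in its abstract and its embedded form. The degree of the cover plays no role in
the proof, so we state both forms for ropes.

\begin{theorem}\label{abs}
Let $X\overset{\pi}\to Y$ be a finite morphism of degree $n\geq2$ between
smooth irreducible projective curves, and set $\SE=\pi_*\SO_X/\SO_Y$. Then all
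ropes over $Y$ with conormal bundle $\SE$ are smoothable.
\end{theorem}

\begin{theorem}\label{emb}
With $\pi$ and $\SE$ as above, let $\WY\subset\PP^r$ be a rope over $Y$ with
conormal bundle $\SE$ such that $H^1(\SO_Y(1))=H^1(\SE\otimes\SO_Y(1))=0$.
Write $\varphi$ for the composite $X\to Y\subset\PP^r$. Then there are a smooth
irreducible surface $\SX$, smooth and projective over a smooth pointed affine
curve $(T,0)$, and a $T$--morphism $\SX\overset{\Phi}\to\PP^r_T$ such that:
\begin{enumerate}
\item $\SX_0=X$ and $\Phi_0=\varphi$, while for $t\neq0$ the curve $\SX_t$ is
irreducible and $\Phi_t$ is a closed immersion;
\item the image $\SY\subset\PP^r_T$ of $\Phi$ is integral and flat over $T$,
and $\SY_0=\WY$;
\item for $t\neq0$ the curve $\SY_t$ is smooth and irreducible,
$\SO_{\SY_t}(1)$ is nonspecial, and $\SY_t$ is nondegenerate if $\WY$ is.
\end{enumerate}
\end{theorem}

For $n=2$ these statements contain Theorems 5.3 and 5.1 of~\cite{Gon06}. There
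it is also assumed that $p_a(\WY)\geq3$ and, in the embedded form, that $\WY$
is nondegenerate and linearly normal with $r\geq3$.

The proof in~\cite{Gon06} has three stages. First, $\WY$ is realized as the
central fiber of the image of a first--order deformation of $\varphi$. This
comes from the theory developed in~\cite[\S\S2--3]{Gon06}, which relates
Horikawa's space of deformations of $\varphi$ to the spaces classifying ropes
with a map to $\PP^r$. Second, the deformation is extended to a family of
embeddings, by means of the moduli of curves with a line bundle and a very
ampleness theorem of Eisenbud and Harris~\cite{EH83}. Third, the limit of the
images is identified by its degree and genus. Gallego, Gonz\'alez and
Purnaprajna~\cite{GGP08} streamlined the second stage, still using~\cite{EH83},
removed the restriction on the genus and treated ropes. Theorem~\ref{abs} in
the above generality is theirs, as is Theorem~\ref{emb} for nondegenerate $\WY$
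and $r\geq3$. In~\cite{GGP13} they found a first--order condition which forces
a deformation of $\varphi$ to consist of embeddings, so that \cite{EH83} can be
avoided. Both papers build on the infinitesimal theory of~\cite{Gon06}. When
the split ribbon is unobstructed one may instead specialize to it, since it is
visibly a limit of double covers (compare~\cite[\S6]{DM24}). But its
obstruction space $H^1(\SE^{-2})$ need not vanish under our hypothesis, and
never does if $\pi$ is \'etale.

The proof given here replaces the infinitesimal theory by one gluing formula.
The rope is obtained from two split pieces by means of a derivation. We arrange
that $\pi$ is \'etale over the overlap, so the same derivation glues a
first--order deformation $\WX$ of $X$, which comes with a map to $\WY$
(Section~\ref{first}). Now let $\Phi$ be any finite morphism extending
$\WX\to\PP^r$ over a curve with parameter $u$. The gluing formula and
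Nakayama's lemma give, near $u=0$,
\[
u\,\Phi_*\SO_{\SX}\subset\SO_{\SY}.
\]
This one inclusion shows both that $\Phi_t$ is an embedding for $t\ne0$ and
that $\SY_0=\WY$ (Section~\ref{images}). It remains only to produce some
extension $\Phi$, and a Hilbert scheme supplies one (Section~\ref{smoothing}).
We use no classification of ropes or of deformations of morphisms, no moduli of
curves, no general position argument and no computation of the genus.

The plan of deforming $\varphi$ to first order, extending along a curve in a
Hilbert scheme and taking the image is that of Gonz\'alez, after Fong. The fact
that any extension will do is due to~\cite{GGP13}, and the description of
ribbons by gluing is standard (see~\cite[\S1]{BE95}). Our contribution is the
direct construction of $\WX\to\WY$ and the use of the inclusion above. That
inclusion says that $\SY$ is a pinching in the sense of Ferrand~\cite{Fer03}
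(Remark~\ref{pinch}). Conductors and Nakayama's lemma are also used
in~\cite{Li26} to find special fibers of images, in a different setting. None
of the results mentioned in this discussion is used in the proofs.

\medskip
\noindent\emph{Conventions.} The ground field $k$ is algebraically closed of
characteristic zero, and $\Delta=\operatorname{Spec}k[\epsilon]$ with
$\epsilon^2=0$. Images are scheme--theoretic, and a sheaf on a closed subscheme
is identified with its direct image. The letter $t$ denotes a closed point of
$T$. To \emph{shrink} $T$ is to replace it by an affine open neighborhood
of~$0$.

\section{Preliminaries}

We fix $X\overset{\pi}\to Y$ and $\SE$ as in Theorem~\ref{abs}, and a rope
$\WY$ over $Y$ with conormal bundle $\SE$. The following facts are standard.

\begin{noname}\label{trace}
The morphism $\pi$ is \'etale over the complement of a finite subset of $Y$.
The trace divided by $n$ splits $\SO_Y\subset\pi_*\SO_X$. We identify $\SE$
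with the kernel of the trace, so that $\pi_*\SO_X=\SO_Y\oplus\SE$.
\end{noname}

\begin{noname}\label{split}
Let $U\subset Y$ be an affine open set. The corresponding open subscheme of
$\WY$ is affine, and it retracts onto $U$ because $U$ is
smooth~\cite[III Ex.~3.1, II Ex.~8.6]{Har77}. So over $U$ the map
$\SO_{\WY}\to\SO_Y$ has a $k$--algebra section $\sigma$, and
$a+e\epsilon\mapsto\sigma(a)+e$ is an isomorphism of algebras
$\SO_Y\oplus\SE\epsilon\to\SO_{\WY}$. The difference of two such sections is a
$k$--derivation $\SO_Y\to\SE$.
\end{noname}

\begin{noname}\label{proj}
A proper $k$--scheme $Z$ of dimension one, for instance a rope over a
projective curve, is projective~\cite[III Ex.~5.8]{Har77}. Hence, by Serre
vanishing, for any coherent sheaf $\SF$ on $Z$ there is an embedding
$Z\subset\PP^m$ with $H^1(\SF(1))=0$.
\end{noname}

\begin{noname}\label{hilb}
If $C$ is a smooth closed curve in a smooth projective variety $P$ and its
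normal bundle satisfies $H^1(\SN_{C,P})=0$, then the Hilbert scheme of $P$ is
smooth at the point $[C]$ (see~\cite[\S5]{Gro61} or~\cite[I.2]{Kol96}).
\end{noname}

\section{A first--order deformation of the cover defined by the rope}
\label{first}

\begin{proposition}\label{glue}
There are a flat $\Delta$--scheme $\WX$ with central fiber $X$ and a
$k$--morphism $\WX\overset{\wpi}\to\WY$ extending $\pi$ such that, locally on
$Y$, the homomorphism $\SO_{\WY}\to\pi_*\SO_{\WX}$ is the inclusion
\begin{equation}\label{local}
\SO_Y\oplus\SE\epsilon\ \subset\ \pi_*\SO_X\oplus(\pi_*\SO_X)\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
Let $U_1\subset Y$ be a nonempty affine open set over which $\pi$ is \'etale,
and let $U_2$ be the complement in $Y$ of a point of $U_1$. These two affine
open sets cover $Y$. Put $U=U_1\cap U_2$, $V_i=\pi^{-1}U_i$ and $V=\pi^{-1}U$.
Choose sections $\sigma_i$ over $U_i$ as in~\ref{split}, and let
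$D=\sigma_1-\sigma_2$ on $U$. Since $\sigma_1(a)+e=\sigma_2(a)+(e+Da)$, the
sheaf $\SO_{\WY}$ is glued from the algebras
$(\SO_Y\oplus\SE\epsilon)|_{U_i}$ by
\begin{equation}\label{glueY}
a+e\epsilon\longmapsto a+(e+Da)\epsilon .
\end{equation}
As $\SE\subset\pi_*\SO_X$, the derivation $D$ gives a homomorphism
$\Omega_U\to\pi_*\SO_V$, that is, a homomorphism $\pi^*\Omega_U\to\SO_V$. But
$\pi^*\Omega_U=\Omega_V$, because $\pi$ is \'etale over $U$. So $D$ extends to
a derivation $D'$ of $\SO_V$. Define $\WX$ by gluing $V_1\times\Delta$ and
$V_2\times\Delta$ by the $k[\epsilon]$--algebra automorphism
\begin{equation}\label{glueX}
b+c\epsilon\longmapsto b+(c+D'b)\epsilon
\end{equation}
of $\SO_V\oplus\SO_V\epsilon$. Then $\WX$ is flat over $\Delta$ with central
fiber $X$. Since \eqref{glueX} restricts to \eqref{glueY}, the inclusions
\eqref{local} over $U_1$ and $U_2$ agree over $U$ and define $\wpi$.
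\end{proof}

Suppose now that $\WY$ is a closed subscheme of $\PP^r$. The composite
$\WX\to\WY\subset\PP^r$ defines a $\Delta$--morphism
$\WX\overset{\wphi}\to\PP^r_\Delta$ with central fiber $\varphi$. Let
$\BA\subset\pi_*\SO_{\WX}$ be the structure sheaf of the image of $\wphi$.

\begin{cor}\label{inf}
\textup{(1)} The algebra $\BA$ contains $\epsilon\,\pi_*\SO_{\WX}$.

\textup{(2)} We have $\BA/\epsilon\BA=\SO_{\WY}$ as quotients of $\SO_{\PP^r}$.
\end{cor}

\begin{proof}
By definition $\BA$ is the image of $\SO_{\PP^r}\oplus\SO_{\PP^r}\epsilon$.
The image of $\SO_{\PP^r}$ is $\SO_{\WY}$, so
$\BA=\SO_{\WY}+\epsilon\,\SO_{\WY}$. In the local description~\eqref{local} we
get $\epsilon\BA=\epsilon\,\SO_{\WY}=\SO_Y\epsilon$ and, by~\ref{trace},
\[
\BA=(\SO_Y\oplus\SE\epsilon)\oplus\SO_Y\epsilon
   =\SO_Y\oplus(\pi_*\SO_X)\epsilon .
\]
The last expression gives (1). The middle one reads
$\BA=\SO_{\WY}\oplus\epsilon\BA$ and gives (2).
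\end{proof}

Part (2) says that $\WY$ is the central fiber of the image of $\wphi$. For
ribbons this is the infinitesimal smoothing theorem~\cite[Theorem 0.3]{Gon06}.

\section{Images of deformations over a curve}\label{images}

We keep $\WY\subset\PP^r$ and $\wphi$. Let $(T,0)$ be a smooth pointed affine
curve with a function $u$ generating the ideal of $0$. We identify $\Delta$
with the subscheme $u^2=0$ of $T$, so that $u$ restricts to $\epsilon$.

\begin{proposition}\label{image}
Let $\SX\overset{\Phi}\to\PP^r_T$ be a finite morphism whose restriction over
$\Delta$ is $\wphi$, and let $\SY$ be its image. Then $\SY_0=\WY$ and, after
shrinking $T$, the map $\SX\to\SY$ is an isomorphism over $T-\{0\}$.
\end{proposition}

\begin{proof}
Consider the coherent sheaves of algebras
$\SA=\SO_{\SY}\subset\SB=\Phi_*\SO_{\SX}$ on $\PP^r_T$. Since $\Phi$ is
affine, $\SB/u^2\SB=\pi_*\SO_{\WX}$, and the image of $\SA$ in this quotient is
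$\BA$. Corollary~\ref{inf}~(1) therefore says that
\[
u\SB\subset\SA+u^2\SB .
\]
In other words, the coherent sheaf $\SM=u\cdot(\SB/\SA)$ satisfies $\SM=u\SM$.
By Nakayama's lemma its support misses the fiber $u=0$. The image of this
support in $T$ is closed, so after shrinking $T$ we have $\SM=0$, that is,
\begin{equation}\label{conductor}
u\SB\subset\SA .
\end{equation}
Hence $\SA=\SB$ where $u$ is invertible, and $\SX\to\SY$ is an isomorphism over
$T-\{0\}$. Moreover \eqref{conductor} gives $u^2\SB\subset u\SA$, so the kernel
of $\SA\to\BA$ lies in $u\SA$. By Corollary~\ref{inf}~(2),
\[
\SO_{\SY_0}=\SA/u\SA=\BA/\epsilon\BA=\SO_{\WY}
\]
as quotients of $\SO_{\PP^r}$.
\end{proof}

\begin{remark}\label{pinch}
By~\eqref{conductor}, $\SA$ is the whole inverse image of $\SO_Y$ under
$\SB\to\SB/u\SB=\pi_*\SO_X$. So $\SY$ is obtained from $\SX$ by pinching the
central fiber along $\pi$, as in~\cite{Fer03}.
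\end{remark}

\section{Smoothing}\label{smoothing}

We now extend $\wphi$ over a curve and deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{emb}]
Let $L=\varphi^*\SO_{\PP^r}(1)$. By~\ref{trace} and the hypothesis,
\[
H^1(L)=H^1(\SO_Y(1))\oplus H^1(\SE\otimes\SO_Y(1))=0 .
\]
Take $\WX$ as in Proposition~\ref{glue}. By~\ref{proj} there is an embedding
$\WX\subset\PP^m$ such that $M=\SO_{\PP^m}(1)|_X$ has $H^1(M)=0$. Together with
$\wphi$, it makes $\WX$ a closed subscheme of $P\times\Delta$, where
$P=\PP^r\times\PP^m$. This subscheme is flat over $\Delta$, so it defines a
morphism $v$ from $\Delta$ to the Hilbert scheme $H$ of $P$, centered at $[X]$.
By the Euler sequences of the two factors, $\SN_{X,P}$ is a quotient of
$L^{\oplus(r+1)}\oplus M^{\oplus(m+1)}$. As $X$ is a curve, it follows that
$H^1(\SN_{X,P})=0$. So $H$ is smooth at $[X]$ by~\ref{hilb}.

Let $x_1,\dots,x_N$ be a regular system of parameters of $H$ at $[X]$, write
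$v^*x_i=c_i\epsilon$ with $c_i\in k$, and let $u$ be the coordinate of
$\mathbb{A}^1$. Near the point $0=([X],0)$ of $H\times\mathbb{A}^1$, the
equations $x_i=c_iu$ define a smooth irreducible affine curve $T$ on which $u$
generates the ideal of $0$. The projection $T\to H$ restricts to $v$ on the
subscheme $\Delta=\{u^2=0\}$. Thus the pullback $\SX\subset P\times T$ of the
universal family is flat and projective over $T$, and the projection
$\SX\overset{\Phi}\to\PP^r_T$ restricts to $\wphi$ over $\Delta$. In particular
$\SX_0=X$ and $\Phi_0=\varphi$.

The curve $X$ is smooth, $h^0(\SO_X)=1$ and $h^1(L)=0$. By openness of
smoothness and semicontinuity~\cite[III 12.8]{Har77}, we may shrink $T$ so that
every $\SX_t$ is a smooth connected curve and every $\Phi_t^*\SO_{\PP^r}(1)$ is
nonspecial. Then $\SX$ is smooth and connected, hence irreducible. Each
$\Phi_t^*\SO_{\PP^r}(1)$ has degree $\deg L>0$, so no $\Phi_t$ is constant.
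The projective morphism $\Phi$ thus has finite fibers, and is finite.

Proposition~\ref{image} now applies. It gives $\SY_0=\WY$ and, after shrinking
$T$, shows that $\Phi_t$ maps $\SX_t$ isomorphically onto $\SY_t$ for $t\neq0$.
Being the image of $\SX$, the scheme $\SY$ is integral and dominates $T$, so it
is flat over $T$~\cite[III 9.7]{Har77}.

Only the assertion on nondegeneracy is left. Since $\SY$ is flat over $T$, its
ideal sheaf is flat over $T$ and restricts to the ideal sheaf $\SI_{\SY_t}$ of
each fiber. If $\WY$ is nondegenerate, then $H^0(\SI_{\SY_0}(1))=0$. By
semicontinuity we may shrink $T$ so that $H^0(\SI_{\SY_t}(1))=0$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abs}]
By~\ref{proj}, applied to $Z=\WY$ and $\SF=\SO_Y\oplus\SE$, the rope has an
embedding which satisfies the hypothesis of Theorem~\ref{emb}. The family $\SY$
given by that theorem smooths $\WY$.
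\end{proof}

\begin{remark}
The characteristic of $k$ was used only in~\ref{trace}, where it is enough that
$n$ be invertible in $k$. For ribbons, both theorems therefore hold in every
characteristic other than $2$.
\end{remark}

\end{document}
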